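\documentclass[11pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\usepackage[boxruled,linesnumbered]{algorithm2e}

\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\title{\bf Private Covariance Approximation from Two Applications of the Eckart--Young Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the error of the Gaussian mechanism when it is used to release a rank-$k$ approximation of a $d\times d$ covariance matrix with eigenvalues $\sigma_1\geq\cdots\geq\sigma_d$. Using Dyson Brownian motion, Mangoubi and Vishnoi bounded the Frobenius error of a complex version of this mechanism by $\tilde O(\sqrt{kd}\,\frac{\sigma_k}{\sigma_k-\sigma_{k+1}})$ times the noise level. We prove this bound in three short steps. We write down the optimality of spectral truncation once for the noisy matrix, and once for a copy of the input whose trailing eigenvalues have been scaled up, and then add the two inequalities. The proof needs no stochastic calculus, contour integrals, or eigenvector perturbation bounds. It applies to real and complex noise and to every positive gap $\sigma_k-\sigma_{k+1}$, and it loses no logarithmic factors. The deterministic inequality behind it has the best possible constant.
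\end{abstract}

\tableofcontents

\section{Introduction}

Let $M=A^\top A$ be the covariance matrix of a data set $A\in\mathbb R^{m\times d}$ whose rows have norm at most $1$, and let $\sigma_1\geq\cdots\geq\sigma_d\geq0$ be its eigenvalues. Among matrices of rank at most $k$, a closest one to $M$ in Frobenius norm is the matrix $M_k$ obtained by keeping the top $k$ terms of the spectral decomposition \cite{EY}. When each row belongs to a person, one would like to publish an approximation of $M_k$ that reveals little about any single row.

Differential privacy \cite{DMNS} makes this precise. Call $M,M'$ neighbors if $M'=M-uu^\top+vv^\top$ with $\|u\|_2,\|v\|_2\leq1$. A randomized algorithm $\mathcal A$ is $(\eps,\delta)$-differentially private if
$$\mathbb P(\mathcal A(M)\in S)\leq e^\eps\,\mathbb P(\mathcal A(M')\in S)+\delta$$
for every pair of neighbors and every measurable $S$. The task is to find such an algorithm whose output $Y$ has rank at most $k$ and makes $\|Y-M_k\|_F$ small.

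The Gaussian mechanism adds a random matrix $E$ to $M$ and truncates the sum. Suppressing $\eps$ and $\delta$, \cite{DTTZ} show that it achieves $\|M-Y\|_F-\|M-M_k\|_F=\tilde O(k\sqrt d)$. \cite{MV22} obtain $\|Y-M_k\|_F=\tilde O(\kappa\sqrt{kd})$, where $\kappa:=\sigma_k/(\sigma_k-\sigma_{k+1})$, if each of the top $k$ eigenvalue gaps is $\tilde\Omega(\sqrt d)$. The main theorem of \cite{MV23} (see also \cite{MV25}) gives the same bound, for complex noise, when only the $k$'th gap is this large. Its proof rests on Dyson Brownian motion and on new estimates for eigenvalue gaps of random matrices.

Two deterministic approaches to such bounds are known. \cite{TVV} use contour integration to show that the truncation moves by $O(\kappa\|E\|_2)$ in spectral norm if $4\|E\|_2\leq\sigma_k-\sigma_{k+1}$. They deduce a high-probability form of the bound of \cite{MV23}, for real or complex noise and without logarithmic factors. Earlier, and outside the privacy literature, \cite[Theorem 2.7]{LW} derived a bound of the same order for the truncated singular value decomposition of a real matrix from $\sin\Theta$ estimates for its singular subspaces.

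\medskip\noindent
\textbf{Our contributions.} We give a shorter proof of the main theorem of \cite{MV23}; see Theorems \ref{thm_private} and \ref{thm_gaussian}. The order of the bound is already known from the works above, and what we add is the argument. It reduces to one deterministic inequality (Lemma \ref{lem_main}), whose entire proof is in Section \ref{sec_lemma} and has these steps:
1) The truncation of $M+E$ is at least as close to $M+E$ as $M_k$ is.
2) $M_k$ remains a best rank-$k$ approximation after the residual $M-M_k$ is multiplied by $\sigma_k/\sigma_{k+1}$.
3) When the squares in these two statements are expanded and the results added, the residual cancels, and the Cauchy--Schwarz inequality finishes the proof.
We never estimate how an eigenvalue or an eigenspace moves. Randomness enters the utility bound only through the spectral norm of the noise.

\section{Main results}

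For a Hermitian $S\in\mathbb C^{d\times d}$ with eigenvalues $s_1\geq\cdots\geq s_d$ and orthonormal eigenvectors $w_1,\ldots,w_d$, write $S_k:=\sum_{i\leq k}s_iw_iw_i^\ast$. Ties may be broken in any way. We abbreviate positive semi-definite to PSD, and we write $\|\cdot\|_2$ for the spectral norm and $\ip{S}{S'}:=\mathrm{tr}(SS')$ for the real inner product on Hermitian matrices. Throughout, $1\leq k\leq d$, the eigenvalues of $M$ are $\sigma_1\geq\cdots\geq\sigma_d\geq 0$, and $\sigma_{d+1}:=0$.

\subsection{Private covariance approximation under real or complex noise}

Let $W_1,W_2\in\mathbb R^{d\times d}$ be independent matrices with i.i.d.\ $N(0,1)$ entries. For $b\in\{0,1\}$ put
\begin{equation}\label{eq_noise}
G:=(W_1+\mathfrak i\,bW_2)+(W_1+\mathfrak i\,bW_2)^\ast .
\end{equation}
The choice $b=1$ gives the complex noise of \cite{MV23}, and $b=0$ gives real noise.

\begin{algorithm}[ht]
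\caption{Gaussian mechanism with real or complex noise}\label{alg}
\KwIn{$\eps>0$, $\delta\in(0,1)$, $b\in\{0,1\}$, a rank $k$, and a real PSD matrix $M\in\mathbb R^{d\times d}$.}
Let $T:=\max\left\{\frac{2\log(1.25/\delta)}{\eps^2},\frac1\eps\right\}$

Draw $G$ as in \eqref{eq_noise} and let $\hat M:=M+\sqrt T\,G$

Let $Z$ be the real part of $\hat M_k$

Return a real symmetric $Y$ of rank at most $k$ that minimizes $\|Y-Z\|_F$
\end{algorithm}

\begin{theorem}[Private rank-$k$ approximation]\label{thm_private}
For all $\eps>0$ and $\delta\in(0,1)$, Algorithm \ref{alg} is $(\eps,\delta)$-differentially private. If $\sigma_k>\sigma_{k+1}$, its output satisfies
$$\sqrt{\mathbb E\left[\|Y-M_k\|_F^2\right]}\leq 80\,\sqrt{kd}\,\frac{\sigma_k}{\sigma_k-\sigma_{k+1}}\,\sqrt T .$$
The matrix $Z$ satisfies the same bound with $40$ in place of $80$. Both bounds remain true if line 1 is replaced by any other choice of $T>0$.
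\end{theorem}

\noindent
We prove Theorem \ref{thm_private} in Section \ref{sec_private}. In the usual range $\eps\leq1$, $\delta\leq\frac34$, we have $T=2\log(1.25/\delta)/\eps^2$ and $\sqrt T=O(\sqrt{\log(1/\delta)}/\eps)$. This gives Theorem 2.1 of \cite{MV23}, without its factors of $(\log d)^{\log\log d}$ and without its hypotheses $\sigma_k-\sigma_{k+1}\geq4\sqrt{Td}$ and $\sigma_1\leq d^{50}$.

Algorithm \ref{alg} makes two corrections to the mechanism of \cite{MV23}. First, that mechanism returns $Z$, whose rank can be as large as $2k$. For example, if $v=(1,\mathfrak i)^\top/\sqrt2$, then the real part of $vv^\ast$ is $\frac12I_2$. Line 4 restores the rank by keeping the $k$ eigenvalues of $Z$ of largest absolute value; it changes nothing when $b=0$. Second, \cite{MV23} take $T=2\log(1.25/\delta)/\eps^2$ for all $\eps$. Our $T$ equals theirs whenever $\eps\leq2\log(1.25/\delta)$, and for very large $\eps$ their choice is not private (see Section \ref{sec_private}).

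The utility guarantee comes from the next statement, which contains Theorem 2.2 of \cite{MV23}.

\begin{theorem}[Frobenius error under Gaussian noise]\label{thm_gaussian}
Let $M\in\mathbb C^{d\times d}$ be PSD with $\sigma_k>\sigma_{k+1}$, let $T>0$, and let $\hat M:=M+\sqrt T\,G$ with $G$ as in \eqref{eq_noise}. Then
$$\sqrt{\mathbb E\left[\|\hat M_k-M_k\|_F^2\right]}\leq 40\,\sqrt{kd}\,\frac{\sigma_k}{\sigma_k-\sigma_{k+1}}\,\sqrt T .$$
Moreover, for each $t>0$, with probability at least $1-2e^{-t^2/2}$,
$$\|\hat M_k-M_k\|_F\leq 12\,\sqrt{k}\,(2\sqrt d+t)\,\frac{\sigma_k}{\sigma_k-\sigma_{k+1}}\,\sqrt T .$$
\end{theorem}

\noindent
Section \ref{sec_gaussian} contains the proof. We do not assume that $\hat M$ is PSD.

\subsection{A deterministic perturbation bound}

Both theorems follow from an inequality that holds for perturbations of any size.

\begin{lemma}[Stability of truncation]\label{lem_main}
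Let $M\in\mathbb C^{d\times d}$ be PSD with $\sigma_k>\sigma_{k+1}$, let $E$ be Hermitian, and let $\hat M:=M+E$. Then
$$\|\hat M_k-M_k\|_F\leq\sqrt{8k}\;\frac{\sigma_k}{\sigma_k-\sigma_{k+1}}\;\|E\|_2 .$$
\end{lemma}

\noindent
We outline the proof in Section \ref{sec_overview} and give it in Section \ref{sec_lemma}.

The constant $\sqrt8$ cannot be lowered for any $k$. Take $d=2k$, $M=\mathrm{diag}(I_k,(1-2a)I_k)$ and $E=(a+a^2)\,\mathrm{diag}(-I_k,I_k)$ for small $a>0$. Then $\hat M_k-M_k=\mathrm{diag}(-I_k,(1-a+a^2)I_k)$, and both sides of the inequality tend to $\sqrt{2k}$ as $a\to0$.

\section{Preliminaries}

We use three textbook facts.

\subsection{Matrix inequalities}

Let $S,X\in\mathbb C^{d\times d}$ be Hermitian, with eigenvalues $s_1\geq\cdots\geq s_d$ and $x_1\geq\cdots\geq x_d$.

\begin{lemma}[Eckart--Young \cite{EY}; see \cite{Bhatia}]\label{lem_EY}
If $S$ is PSD and $\mathrm{rank}(X)\leq k$, then $\|S-X\|_F^2\geq\sum_{j>k}s_j^2$.
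\end{lemma}

\begin{lemma}[Hoffman--Wielandt \cite{HW}; see \cite{Bhatia}]\label{lem_HW}
$\|S-X\|_F^2\geq\sum_{j=1}^d(s_j-x_j)^2$.
\end{lemma}

\noindent
The second lemma is needed only because $\hat M_k$ keeps the largest eigenvalues of $\hat M$, which need not be the largest in absolute value. If $X$ is PSD of rank at most $k$, then $x_j=0$ for $j>k$, so Lemma \ref{lem_HW} gives the conclusion of Lemma \ref{lem_EY} for every Hermitian $S$. Since $\sum_{j>k}s_j^2=\|S-S_k\|_F^2$, we obtain the following form of the Eckart--Young theorem.

\begin{corollary}[Optimality of truncation]\label{cor_opt}
If $\mathrm{rank}(X)\leq k$ and at least one of $S,X$ is PSD, then $\|S-S_k\|_F\leq\|S-X\|_F$.
\end{corollary}

\subsection{The norm of a Gaussian matrix}

\begin{lemma}[Theorem II.13 of \cite{DS}]\label{lem_norm}
If $W\in\mathbb R^{d\times d}$ has i.i.d.\ $N(0,1)$ entries, then $\mathbb P(\|W\|_2>2\sqrt d+t)\leq e^{-t^2/2}$ for all $t>0$.
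\end{lemma}

\section{Overview of the proof of Theorem \ref{thm_gaussian}}\label{sec_overview}

\subsection{The approaches of \cite{MV23}, \cite{TVV} and \cite{LW}}

\cite{MV23} switch the noise on gradually and apply It\^o's lemma to the truncation. The resulting formula contains inverse squares of the gaps between all of the top eigenvalues. To control them, they use complex noise, a comparison principle for Dyson Brownian motions, and eigenvalue rigidity. \cite{TVV} express $\hat M_k-M_k$ as an integral of resolvents around a rectangle, reduce to the first-order term by a bootstrapping argument, and estimate each side of the rectangle. \cite{LW} first control the angles between the original and perturbed singular subspaces, and then pass from the angles to the truncations. In each case the spectral data of $M$ must be related to those of $\hat M$.

\subsection{Our approach}

We treat $\hat M_k$ as the solution of a least-squares problem. Write $D:=\hat M_k-M_k$ for the error and $R:=M-M_k$ for the residual. Because $\hat M_k$ fits $\hat M$ at least as well as $M_k$ does,
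$$\|D\|_F^2\leq2\ip RD+2\ip ED .$$
The second term is harmless, as $D$ has rank at most $2k$. For the first, the optimality of $M_k$ for $M$ gives $2\ip RD\leq\|D\|_F^2$, which just fails to be useful. However, $M_k$ is optimal with room to spare: it is optimal for $M_k+cR$ for every $0\leq c\leq\sigma_k/\sigma_{k+1}$. Taking $c$ as large as possible gains a factor of $\sigma_{k+1}/\sigma_k$, so the first term can be absorbed into the left-hand side. What remains there is $(1-\sigma_{k+1}/\sigma_k)\|D\|_F^2$, which explains the factor $\kappa$.

Both ideas have a history. The first inequality is the ``basic inequality'' of least squares, used for low-rank estimation in, e.g., \cite{BSW}. \cite{VL} combine such an inequality with a curvature bound to control principal subspaces. Moving a point away from a set without changing its nearest point is the device behind Federer's Lipschitz estimate for projections onto sets of positive reach \cite[Theorem 4.8]{Federer}. The corresponding geometry of rank constraints is studied in \cite{Luke,BH}, and inequality \eqref{eq_two} below is a form of the local concavity bound of \cite{BH}. We derive everything we need directly from Corollary \ref{cor_opt}.

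\section{Privacy and the real output: Proof of Theorem \ref{thm_private}}\label{sec_private}

\paragraph{Privacy.} This is the standard analysis of the Gaussian mechanism \cite{DR}. The output is a function of $H:=M+\sqrt T(W_1+W_1^\top)$ and of the independent matrix $W_2$, so it suffices to show that releasing $H$ is private. For real symmetric $S$ we have $\ip{W_1+W_1^\top}{S}\sim N(0,4\|S\|_F^2)$. Hence $H$ is an isotropic Gaussian on the space of real symmetric matrices, with mean $M$ and variance $4T$ in each direction.

Let $M'$ be a neighbor of $M$, and put $L:=\log(1.25/\delta)$ and $\mu:=\|M-M'\|_F/(2\sqrt T)$. Since $\|uu^\top-vv^\top\|_F^2=\|u\|_2^4+\|v\|_2^4-2(u^\top v)^2\leq2$,
$$\mu^2\leq\frac1{2T}=\min\left\{\frac{\eps^2}{4L},\frac\eps2\right\}.$$
We may assume $\mu>0$. On input $M$, the log-likelihood ratio $\ell$ of $H$ between the inputs $M$ and $M'$ is distributed as $\mu^2/2+\mu\xi$ with $\xi\sim N(0,1)$. Therefore
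$$\mathbb P(\ell>\eps)\leq\mathbb P\left(\mu\xi>\tfrac34\eps\right)\leq e^{-9\eps^2/(32\mu^2)}\leq e^{-9L/8}\leq\delta .$$
Splitting any event according to whether $\ell\leq\eps$ gives $(\eps,\delta)$-differential privacy.

\paragraph{Utility.} As $M_k$ is real, $Z-M_k$ is the real part of $\hat M_k-M_k$, and so $\|Z-M_k\|_F\leq\|\hat M_k-M_k\|_F$. The matrix $M_k$ is a candidate in line 4, so
$$\|Y-M_k\|_F\leq\|Y-Z\|_F+\|Z-M_k\|_F\leq2\|Z-M_k\|_F .$$
Theorem \ref{thm_gaussian} now gives both bounds, for any $T>0$. \qed

\paragraph{The noise level for large $\eps$.} The classical calibration $T=2L/\eps^2$ is known to fail for large $\eps$ \cite{BW}. To see this here, let $d=k=1$, so that the output is $M+2\sqrt T\xi$, and consider the neighbors $1$ and $0$. Fix $\delta$ and let $\eps\to\infty$. On input $1$ the output exceeds $\frac12$ with probability tending to $1$. On input $0$ it does so with probability at most $e^{-\eps^2/(64L)}=o(e^{-\eps})$. This violates the definition of privacy.

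\section{Gaussian noise: Proof of Theorem \ref{thm_gaussian}}\label{sec_gaussian}

Apply Lemma \ref{lem_main} with $E=\sqrt T\,G$. Since $\|G\|_2\leq2\|W_1\|_2+2\|W_2\|_2$,
\begin{equation}\label{eq_pointwise}
\|\hat M_k-M_k\|_F\leq2\sqrt{8kT}\,\frac{\sigma_k}{\sigma_k-\sigma_{k+1}}\left(\|W_1\|_2+\|W_2\|_2\right).
\end{equation}
The tail bound follows from Lemma \ref{lem_norm}, a union bound, and $4\sqrt8\leq12$. The same lemma gives $\mathbb E[(\|W_i\|_2-2\sqrt d)_+^2]\leq\int_0^\infty2te^{-t^2/2}\,\mathrm dt=2$, and hence $\sqrt{\mathbb E[\|W_i\|_2^2]}\leq2\sqrt d+\sqrt2\leq3.5\sqrt d$. Taking $L^2$ norms in \eqref{eq_pointwise} and using $14\sqrt8\leq40$ completes the proof. \qed

\section{Stability of truncation: Proof of Lemma \ref{lem_main}}\label{sec_lemma}

Put $D:=\hat M_k-M_k$, $R:=M-M_k$, and $\theta:=\sigma_{k+1}/\sigma_k\in[0,1)$.

\paragraph{Step 1. Optimality of $\hat M_k$.} Corollary \ref{cor_opt} with $S=\hat M$ and the PSD matrix $X=M_k$ says that $\|R+E-D\|_F^2\leq\|R+E\|_F^2$. That is,
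\begin{equation}\label{eq_one}
\|D\|_F^2\leq2\ip RD+2\ip ED .
\end{equation}

\paragraph{Step 2. Optimality of $M_k$.} Suppose $\theta>0$. The matrix $S:=M_k+R/\theta$ has the same eigenvectors as $M$, with eigenvalues
$$\sigma_1\geq\cdots\geq\sigma_k=\sigma_{k+1}/\theta\geq\cdots\geq\sigma_d/\theta\geq0 .$$
So $S$ is PSD and we may take $S_k=M_k$. Corollary \ref{cor_opt} with $X=\hat M_k$ says that $\|R/\theta\|_F^2\leq\|R/\theta-D\|_F^2$. That is,
\begin{equation}\label{eq_two}
2\ip RD\leq\theta\|D\|_F^2 .
\end{equation}
If $\theta=0$, then $R=0$ and \eqref{eq_two} holds trivially.

\paragraph{Step 3. Adding the two inequalities.} The Hermitian matrix $D$ has rank at most $2k$. Writing $D=\sum_i\lambda_iw_iw_i^\ast$ with orthonormal $w_i$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq_three}
\ip ED=\sum_i\lambda_i\,w_i^\ast Ew_i\leq\sqrt{2k}\,\|E\|_2\|D\|_F .
\end{equation}
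By \eqref{eq_one}, \eqref{eq_two} and \eqref{eq_three}, $(1-\theta)\|D\|_F^2\leq\sqrt{8k}\,\|E\|_2\|D\|_F$. Since $1/(1-\theta)=\sigma_k/(\sigma_k-\sigma_{k+1})$, this is the lemma. \qed

\medskip\noindent
The proof also applies if $\hat M_k$ is instead defined by keeping the $k$ eigenvalues of largest absolute value. In that case $\hat M_k$ is a closest matrix of rank at most $k$ to $\hat M$, so Step 1 is immediate and Lemma \ref{lem_HW} is not needed.

\section{Conclusion and future work}

The utility bound of \cite{MV23} follows from the optimality of spectral truncation and a bound on the norm of the noise. In particular, Lemma \ref{lem_main} gives a guarantee for any mechanism that adds Hermitian noise and then truncates. Step 1 alone also bounds the reconstruction error with no gap assumption; see Appendix \ref{app_gapfree}.

The method relies on the inner product behind the Frobenius norm. It therefore does not recover the spectral-norm bounds of \cite{LW,TVV}, and it says nothing about the eigenvalue-gap estimates of \cite{MV23}, which are of interest in their own right. It would be interesting to know whether replacing \eqref{eq_three} by a finer estimate for Gaussian $E$ gives the exact order of the error for every spectrum.

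\appendix

\section{Reconstruction error without a gap}\label{app_gapfree}

Appendix B of \cite{MV23} sketches a gap-free bound of $\tilde O(\sqrt{kd})$ on the expected excess reconstruction error. The usual least-squares argument (cf.\ \cite{BSW}) proves it.

\begin{proposition}
If $M$ is PSD, $E$ is Hermitian, and $\hat M:=M+E$, then
$$\|M-\hat M_k\|_F-\|M-M_k\|_F\leq\sqrt{8k}\,\|E\|_2 .$$
For $E=\sqrt T\,G$, the expectation of the left-hand side is at most $40\sqrt{kdT}$.
\end{proposition}

\begin{proof}
With $D$ and $R$ as in Section \ref{sec_lemma}, let $p:=\|R-D\|_F$ and $q:=\|R\|_F$. The left-hand side is $p-q$, and $\|D\|_F\leq p+q$. Neither \eqref{eq_one} nor \eqref{eq_three} uses a gap, so
$$p^2-q^2=\|D\|_F^2-2\ip RD\leq2\ip ED\leq\sqrt{8k}\,\|E\|_2\,(p+q).$$
If $p+q=0$ there is nothing to prove; otherwise divide by $p+q$. The last claim follows from $\mathbb E[\|G\|_2]\leq14\sqrt d$, which holds by the estimates in Section \ref{sec_gaussian}.
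\end{proof}

\end{document}
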